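\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\wt}{\widetilde}
\renewcommand{\theta}{\vartheta}

\begin{document}

\title[Point counts and sign changes]{Sign changes and the point counts\\
of abelian varieties over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chidambaram and Keller proved that the zeta function of a $g$-dimensional
abelian variety over $\F_q$ is determined by its first $g$ point counts once
$q$ exceeds a bound that is super-exponential in $g$. We give a short proof
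which works for all $q>400$, whatever the dimension. It compares two abelian
varieties through the difference of the counting functions of their Frobenius
angles. This step function changes sign at most $g-1$ times, so its first $g$
Fourier coefficients control all the others, and equality of the point counts
then forces them to vanish.
\end{abstract}

\maketitle

\section{Introduction}

Let $A/\F_q$ be an abelian variety of dimension $g\geq1$, with Frobenius
eigenvalues $\alpha_1,\dots,\alpha_{2g}$ and $L$-polynomial
$f_A(T)=\prod_{k=1}^{2g}(1-\alpha_kT)$. Its point counts and its zeta function
are
\[
  c_n(A)=\#A(\F_{q^n})=\prod_{k=1}^{2g}(1-\alpha_k^n),
  \qquad
  Z(A,T)=\exp\Bigl(\sum_{n\geq1}c_n(A)\frac{T^n}{n}\Bigr).
\]
Thus $f_A$ determines $Z(A,T)$. It also determines the isogeny class of $A$, by
a theorem of Tate. We are concerned with the passage in the other direction,
from finitely many point counts to $f_A$.

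Kedlaya \cite[\S8]{Kedlaya} recovered $f_A$ from the first $\max\{18,2g\}$
counts, and asked in \cite[\S9]{Kedlaya} whether one can get by with fewer than
$2g$. Chidambaram and Keller \cite[Theorem~1.1]{CK} showed that the first $g$
counts are enough when
\[
  q>Q(g)=\bigl(16g^3p(2g)\bigr)^{2g+2},
\]
with $p$ the partition function. We prove their theorem with an absolute
constant in place of $Q(g)$.

\begin{theorem}\label{thm:main}
Let $q>400$ be a prime power, and let $A$ and $B$ be abelian varieties of the
same dimension $g\geq1$ over $\F_q$. If
\[
  \#A(\F_{q^n})=\#B(\F_{q^n})\qquad\text{for }1\leq n\leq g,
\]
then $f_A=f_B$. In particular, $A$ and $B$ have the same zeta function and are
isogenous over $\F_q$.
\end{theorem}

As $Q(g)\geq16^4>400$ for every $g$, this contains \cite[Theorem~1.1]{CK},
including its explicit constant. It also answers the question, left open in
\cite[\S7]{CK}, whether $Q(g)$ can be taken polynomial in $g$.

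The $c_n(A)$ are the cyclic resultants of $f_A$, and the corresponding
uniqueness problem has been studied for more general polynomials. Fried
\cite{Fried} treated reciprocal polynomials and Hillar \cite{Hillar} generic
ones, both using the whole sequence of resultants. Hillar and Levine \cite{HL}
showed that for generic polynomials a number of terms exponential in the degree
is enough. The much smaller number in Theorem~\ref{thm:main} depends on the
position of the roots, which lie in conjugate pairs on a circle.

Two ingredients of our proof come from the earlier work on point counts. The
expansion of $\log c_n(A)$ in power sums is Kedlaya's, and the plan of
controlling the power sums of index greater than $g$ by the first $g$ is that
of Chidambaram and Keller. They carry it out with M\"obius inversion, an
expansion over partitions, and an error analysis in two ranges which ends by
rounding to integers. We replace all of these steps by one lemma on functions
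with few sign changes. That lemma is a crude form of the coefficient inequality
of Goodman and Robertson \cite{GR} for typically real functions of higher
order, and its proof, which we give in full, follows their method of removing
one sign change at a time. Counting the sign changes of a difference of
distribution functions is likewise a classical device in the theory of moments;
see \cite{KS}. What is new here is the use of these ideas for point counts.

\subsection*{Outline of the argument}
We attach to the pair $A,B$ a step function $D$ on $[0,\pi]$, with Fourier sine
coefficients $b_m$. If $c_n(A)=c_n(B)$, then $b_n$ is a combination of
$b_{2n},b_{3n},\dots$ with small coefficients (Lemma~\ref{lem:counts}). On the
other hand, $D$ has at most $g-1$ sign changes (Lemma~\ref{lem:signs}), and
this bounds every $b_m$ in terms of $b_1,\dots,b_g$, with constants that do not
involve $g$ (Lemma~\ref{lem:growth}). For $q>400$ the two statements are
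compatible only if all $b_m$ are zero.

\section{Preliminaries on the Frobenius angles}\label{sec:prelim}

We need only the following standard facts about abelian varieties. The
polynomial $f_A$ lies in $\Z[T]$, the product of the $\alpha_k$ is the degree
$q^g$ of Frobenius, and by Weil's theorem $|\alpha_k|=\sqrt q$ and
$c_n(A)=\prod_k(1-\alpha_k^n)$; see \cite[\S19]{Milne}. By Tate's theorem
\cite[Theorem~1(c)]{Tate}, $f_A=f_B$ if and only if $A$ and $B$ are isogenous
over $\F_q$.

The non-real eigenvalues occur in conjugate pairs. The multiplicity of
$-\sqrt q$ is even because $\prod_k\alpha_k>0$, and then so is that of
$\sqrt q$. Hence the eigenvalues of $A$ can be listed as
\[
  \sqrt q\,e^{\pm i\theta_1},\ \dots,\ \sqrt q\,e^{\pm i\theta_g},
  \qquad \theta_k\in[0,\pi].
\]

\begin{notation}\label{not:D}
Let $A$ and $B$ be $g$-dimensional abelian varieties over $\F_q$, with angles
$\theta_1,\dots,\theta_g$ and $\theta'_1,\dots,\theta'_g$ respectively. Put
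$r=q^{-1/2}$ and
\[
  D(x)=\#\{k:\theta_k\leq x\}-\#\{k:\theta'_k\leq x\},
  \qquad
  b_m=\int_0^\pi D(x)\sin mx\,dx .
\]
\end{notation}

Since $\int_\theta^\pi\sin mx\,dx=(\cos m\theta-\cos m\pi)/m$, we have
\begin{equation}\label{eq:bm}
  b_m=\frac1m\sum_{k=1}^g\bigl(\cos m\theta_k-\cos m\theta'_k\bigr)
  \qquad(m\geq1).
\end{equation}
So $2mq^{m/2}b_m$ is the difference between the $m$-th power sums of the
eigenvalues of $A$ and of $B$.

We say that a real function on $[0,\pi]$ has \emph{at most $g-1$ sign changes}
if there are points $0=t_0\leq t_1\leq\dots\leq t_g=\pi$ such that it is
alternately $\geq0$ and $\leq0$ on the intervals
$(t_0,t_1),\dots,(t_{g-1},t_g)$. Either sign may come first, and the intervals
may be empty.

\begin{lemma}[Few sign changes]\label{lem:signs}
The function $D$ has at most $g-1$ sign changes.
\end{lemma}

\begin{proof}
We may assume $D\neq0$. Read from left to right, the nonzero values of the step
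function $D$ fall into maximal blocks of constant sign, say $s$ of them. As $D$
is integer-valued and vanishes outside $[0,\pi)$, its total variation on $\R$
is at least $1+2(s-1)+1=2s$. But $D$ is a sum of $2g$ functions with a single
jump of size $1$, so $s\leq g$. For $1\leq k<s$ let $t_k$ be the point where
block number $k+1$ begins, and put $t_s=\dots=t_g=\pi$.
\end{proof}

\section{From point counts to Fourier coefficients}\label{sec:counts}

The next lemma is the expansion of \cite[\S8]{Kedlaya}, applied to $A$ and $B$
and subtracted.

\begin{lemma}[Equal point counts]\label{lem:counts}
If $c_n(A)=c_n(B)$, then
\begin{equation}\label{eq:relation}
  b_n=-\sum_{j\geq2}r^{(j-1)n}\,b_{jn}.
\end{equation}
\end{lemma}

\begin{proof}
We have $c_n(A)=q^{gn}\prod_{k=1}^g|1-r^ne^{in\theta_k}|^2$. Since $r<1$, the
power series of the logarithm gives
\[
  \log c_n(A)=gn\log q-2\sum_{j\geq1}\frac{r^{jn}}{j}\sum_{k=1}^g\cos jn\theta_k .
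\]
The same holds for $B$, so \eqref{eq:bm} yields
$0=\log c_n(B)-\log c_n(A)=2n\sum_{j\geq1}r^{jn}b_{jn}$.
\end{proof}

\section{The coefficient estimate}\label{sec:estimate}

In this section $D$ is not assumed to come from abelian varieties.

\begin{lemma}[The first $g$ coefficients control the rest]\label{lem:growth}
Let $g\geq1$, let $D\colon[0,\pi]\to\R$ be an integrable function with at most
$g-1$ sign changes, and put $b_m=\int_0^\pi D(x)\sin mx\,dx$. If
$|b_n|\leq5^nM$ for $1\leq n\leq g$, then
\begin{equation}\label{eq:growth}
  |b_m|\leq\tfrac12\,10^mM\qquad\text{for all }m\geq0.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $g$. If $g=1$, then $D$ has constant sign on $(0,\pi)$, and
the inequality $|\sin mx|\leq m\sin x$ gives
$|b_m|\leq m|b_1|\leq5mM\leq\frac12\,10^mM$.

Let $g\geq2$, let $t_0,\dots,t_g$ be as in the definition of sign changes, and
set
\[
  \wt D(x)=2(\cos x-\cos t_1)\,D(x).
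\]
The factor $\cos x-\cos t_1$ is positive to the left of $t_1$ and negative to
the right. So $\wt D$ alternates in sign on
$(t_0,t_2),(t_2,t_3),\dots,(t_{g-1},t_g)$, and has at most $g-2$ sign changes.
Since $2\cos x\sin mx=\sin(m+1)x+\sin(m-1)x$, its coefficients are
\begin{equation}\label{eq:recursion}
  \wt b_m=b_{m+1}-2\cos(t_1)\,b_m+b_{m-1}\qquad(m\geq1),
\end{equation}
where $b_0=0$. For $1\leq n\leq g-1$ this gives
$|\wt b_n|\leq(5+2+\frac15)\,5^nM=7.2\cdot5^nM$. The induction hypothesis,
with $7.2\,M$ in place of $M$, now shows that $|\wt b_m|\leq3.6\cdot10^mM$ for
all $m$.

The bound \eqref{eq:growth} holds for $m=0$ and $m=1$. If it holds for $m-1$
and $m$, then by \eqref{eq:recursion}
\[
  |b_{m+1}|\leq|\wt b_m|+2|b_m|+|b_{m-1}|
  \leq(3.6+1+0.05)\,10^mM\leq\tfrac12\,10^{m+1}M .
\]
Hence it holds for all $m$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

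\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r$, $D$ and $b_m$ be as in Notation~\ref{not:D}. Put
\[
  M=\max_{1\leq n\leq g}5^{-n}|b_n|,
\]
and fix an index $n\leq g$ at which the maximum is attained. By
Lemmas~\ref{lem:signs} and~\ref{lem:growth}, $|b_m|\leq\frac12\,10^mM$ for all
$m$. We insert this in \eqref{eq:relation}, noting that $q>400$ means
$r<\frac1{20}$:
\[
  M=5^{-n}|b_n|
  \leq\frac{M}{2\cdot5^n}\sum_{j\geq2}r^{(j-1)n}\,10^{jn}
  =M\cdot\frac{(20r)^n}{2\bigl(1-(10r)^n\bigr)} .
\]
The last fraction has numerator less than $1$ and denominator greater than $1$.
Therefore $M=0$, and so $b_m=0$ for all $m$. By \eqref{eq:bm}, the eigenvalues
of $A$ and of $B$ have the same power sums, whence $f_A=f_B$. The zeta
functions then agree, and $A$ and $B$ are isogenous by Tate's theorem.
\end{proof}

\section{Remarks}\label{sec:remarks}

\begin{remark}[Integrality is not needed]
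The proof never uses that $q$ or the coefficients of $f_A$ are integers. For
every real $q>400$ it shows that the numbers
\[
  \prod_{k=1}^g\bigl|1-q^{n/2}e^{in\theta_k}\bigr|^2,\qquad1\leq n\leq g,
\]
determine the multiset of angles $\theta_1,\dots,\theta_g\in[0,\pi]$. In this
generality $g$ numbers are necessary, because no continuous map from a nonempty
open subset of $\R^g$ to $\R^{g-1}$ is injective. For abelian varieties,
Chidambaram and Keller \cite[\S7]{CK} show that $g$ counts are necessary when
$g=2$ or $4$, while for $g=3$ and $q\geq16$ integrality allows one to drop the
third count.
\end{remark}

\begin{remark}[On reconstruction]
Theorem~\ref{thm:main} is a uniqueness statement, and one can find $f_A$ from
the counts by searching through the finitely many Weil polynomials of degree
$2g$. For $q>Q(g)$ the proof in \cite{CK} also supplies a fast algorithm. We
make no claim about running time in the larger range $q>400$.
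\end{remark}

The weights $5$ and $10$ in Lemma~\ref{lem:growth}, and with them the bound
$400$, were chosen to keep the arithmetic simple. Our argument does not decide
whether any lower bound on $q$ is needed.

\begin{question}
Does Theorem~\ref{thm:main} hold for every prime power $q$?
\end{question}

\end{document}
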